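\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\OM}{\Omega\mathcal M}
\newcommand{\zeroes}{\underline z}
\newcommand{\poles}{\underline p}

\begin{document}
\title{Linear subvarieties of strata that are neither real nor cyclic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every subfield of index two of a cyclotomic field is the field of definition of an algebraic linear subvariety of a holomorphic stratum, with projectively varying absolute periods. In particular, in every genus $4n-1$ we find a linear subvariety that is not defined by real equations, and whose very general point has no translation cover with a rotational symmetry of order greater than two. Thus not all such subvarieties come from $\GL^+(2,\RR)$-orbit closures or from $k$-differentials. The first example lies in the minimal stratum in genus three, and is defined over $\QQ(\sqrt{-2})$. The same construction gives, in every genus $g\ge 2$, infinitely many Teichm\"uller curves in strata with one zero and one pole that are not Hurwitz spaces.
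\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $\mu=(m_1,\dots,m_n)$ be a tuple of integers with sum $2g-2$. The stratum $\OM_{g,n}(\mu)$ parameterizes differentials $\omega$ on pointed Riemann surfaces $X$ of genus $g$ that have order $m_i$ at the $i$-th marked point. We write $\zeroes$ for the marked points with $m_i\ge0$, and $\poles$ for the others. The class of $\omega$ in $H^1(X\setminus\poles,\zeroes;\CC)$ gives local period coordinates. As in~\cite{BDG}, an algebraic subvariety $M$ of a stratum is a \emph{linear subvariety} if in these coordinates it is locally a finite union of linear subspaces. For irreducible $M$, the smallest subfield of $\CC$ over which one, and hence each, of these subspaces can be defined is the \emph{field of definition} $\mathbf k(M)$, compare~\cite{wrightfield}.

Linear subvarieties with complex coefficients were introduced by M\"oller~\cite{moller}, as a common framework for Teichm\"uller curves and the ball quotients of Deligne and Mostow. Benirschke, Dozier and Grushevsky~\cite{BDG} determined the form of their equations near the boundary, as a tool for deciding which linear subvarieties exist. The examples in holomorphic strata that we know of come from three sources.
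\begin{enumerate}
\item \emph{Real coefficients.} These are the $\GL^+(2,\RR)$-orbit closures~\cite{EM,EMM,filip}.
\item \emph{Cyclic symmetry.} If $X$ has an automorphism that multiplies $\omega$ by a root of unity $\xi$ of order at least three, then the periods lie in the $\xi$-eigenspace. This gives the strata of $k$-differentials, including the examples of~\cite{DM,thurston}, together with their linear subvarieties and covers.
\item \emph{Constant absolute periods}, up to scaling. Examples are covers of a fixed elliptic curve with complex multiplication whose branch points satisfy linear relations.
\end{enumerate}
In this paper we show that this list is incomplete.

\subsection*{The construction}
Let $N\ge3$, and let $s$ be an integer with $s^2\equiv1$ and $s\not\equiv 1\pmod N$. Set
\[
k:=\gcd(s-1,N),\qquad m:=N/k,\qquad \zeta:=e^{2\pi i/N},
\]
and denote by $K_{N,s}\subset\QQ(\zeta)$ the fixed field of $\zeta\mapsto\zeta^s$. We call an integer $a>0$ \emph{admissible} if it is prime to $N$ and $(s-1)a\equiv k\pmod N$. We then set $b:=N-k-a$, and consider the cyclic covers and differentials
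\begin{equation}\label{eq:curve}
\begin{gathered}
C_t:\quad y^N=(x-1)^a(x+1)^{a+k}(x-t)^b(x+t)^{b+k},\\
\eta_t:=\frac{y\,dx}{(x^2-1)(x^2-t^2)},
\end{gathered}
\end{equation}
for $t\in B:=\CC\setminus\{0,\pm1\}$. We will see that $x\mapsto-x$ lifts to an involution $\iota$ of $C_t$ that does not commute with the deck group. The form $\eta_t+\iota^*\eta_t$ descends to a form $\omega_t$ on $X_t:=C_t/\iota$.

\begin{thm}[A family of linear subvarieties]\label{thm:main}
For every admissible $a$, the surfaces $(X_t,c\,\omega_t)$, for $t\in B$ and $c\in\CC^*$, lie in the stratum $\OM_{g,2}(a-1,b-1)$, where $g=(N-k)/2$. Their closure $M(N,s,a)$ is an irreducible linear subvariety of dimension two. Its tangent space injects into absolute cohomology, and its field of definition is $K_{N,s}$.
\end{thm}

The stratum is holomorphic exactly when $b>0$, and this can always be arranged.

\begin{thm}[Fields of definition]\label{thm:fields}
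Every subfield of index two of a cyclotomic field is the field of definition of a two-dimensional linear subvariety of a holomorphic stratum whose tangent space injects into absolute cohomology.
\end{thm}

For $s=-1$ these fields are real, and they are the fields of Veech's regular polygons~\cite{veech}. The idea of dividing an abelian cover of $\PP^1$ with four branch points by lifts of M\"obius involutions is due to Bouw and M\"oller~\cite{BM}, see also Wright~\cite{wrightBM}. They use it to produce \emph{real} equations. Ellenberg~\cite{ellenberg} used metacyclic covers to produce Jacobians with endomorphisms by subfields of cyclotomic fields. What we add is that linearity survives when complex conjugation is replaced by an arbitrary involution of $\QQ(\zeta)$. The congruence imposed on $a$ forces all the moving zeroes of $\eta_t+\iota^*\eta_t$ to be fixed points of $\iota$, so that they disappear on $X_t$.

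\subsection*{Linear subvarieties without cyclic symmetry}
We say that $(X,\omega)$ \emph{has a hidden rotation} if some translation cover $(Y,\omega_Y)\to(X,\omega)$ has an automorphism multiplying $\omega_Y$ by a root of unity of order at least three. This includes every surface that shares a translation cover with a surface having such an automorphism. For $n\ge1$ we denote
\[
M_n:=M(8n,\,4n-1,\,2n-1)\subset\OM_{4n-1,2}(2n-2,\,6n-2).
\]

\begin{thm}[Neither real nor cyclic]\label{thm:noncyclic}
The field of definition of $M_n$ is the non-real field $\QQ\bigl(i\sin\frac{\pi}{4n}\bigr)$, of degree $\varphi(8n)/2$. A very general surface in $M_n$ has no hidden rotation, and is not a translation cover, of degree greater than one, of any surface.
\end{thm}

Here \emph{very general} means outside a countable union of $\CC^*$-orbits. Thus $M_n$ comes from none of the three sources above.

\begin{exa}
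For $n=1$ the curve $C_t$ is $y^8=(x-1)(x+1)^3(x-t)^5(x+t)^7$. The first marked point of $X_t$ is a regular point of $\omega_t$. Forgetting it gives a linear subvariety of $\OM_{3,1}(4)$ defined over $\QQ(\sqrt{-2})$.
\end{exa}

\subsection*{Equations near the boundary}
By \cite[Theorems~1.1 and~1.5]{BDG}, at a horizontal boundary divisor of a linear subvariety the periods over the vanishing cycles are pairwise proportional. We compute the constants for our examples.

\begin{thm}[A maximally degenerate boundary point]\label{thm:cusp}
As $t\to-1$, the surfaces $(X_t,\omega_t)$ converge to an irreducible rational curve with $g$ horizontal nodes, with a differential proportional to
\[
\frac{z^a(1-z^k)}{1-z^N}\,\frac{dz}{z}.
\]
The nodes identify $\xi$ with $\xi^s$, for all $\xi$ with $\xi^N=1$ and $\xi^k\ne1$. For $t$ near $-1$ the periods of $\omega_t$ over the vanishing cycles are $c(t)(\xi^a-\xi^{as})$, with $c(t)\neq0$.
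\end{thm}

For $M_n$ and $\xi^a=\zeta^j$, the number $\xi^a-\xi^{as}$ equals $2\cos\frac{\pi j}{4n}$ for $j$ odd, and $2i\sin\frac{\pi j}{4n}$ for $j$ even. So $2n$ parallel cylinders degenerate together with $2n-1$ cylinders perpendicular to them. In genus three the circumferences are proportional to $\sqrt2,\sqrt2,2i$.

\subsection*{Teichm\"uller curves in meromorphic strata}
Following M\"oller and Mullane~\cite{MM}, a Teichm\"uller curve in a meromorphic stratum is a two-dimensional linear subvariety with real coefficients. It is \emph{obvious} if it is a Hurwitz space of covers of a stratum, possibly with linear conditions on the residues. They prove that in hyperelliptic components every Teichm\"uller curve is obvious. Non-obvious ones occur in the boundary of the Gothic locus, see~\cite{MM}, and in genus zero strata with simple poles~\cite{benirschke}.

\begin{cor}\label{cor:mero}
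For all $g\ge2$ and $j\ge1$ the stratum
\[
\OM_{g,2}\bigl(g-1+j(2g+1),\ g-1-j(2g+1)\bigr)
\]
contains a non-obvious Teichm\"uller curve with field of definition $\QQ\bigl(\cos\frac{2\pi}{2g+1}\bigr)$.
\end{cor}

These are existence results, and they fall short of the classification of linear subvarieties that motivates~\cite{BDG}. All our examples have dimension two, apart from those obtained by adding free marked points or branch points. We do not know whether Theorem~\ref{thm:noncyclic} has an analog in which the absolute periods span a space of dimension three or more.

\subsection*{Outline of the paper}
\begin{itemize}
\item In Section~\ref{sec:notation} we describe the curves $C_t$ and their cohomology.
\item In Section~\ref{sec:involution} we construct $\iota$ and compute the divisor of $\omega_t$.
\item In Section~\ref{sec:linear} we prove Theorems~\ref{thm:main} and~\ref{thm:fields}, and Corollary~\ref{cor:mero}.
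\item In Section~\ref{sec:noncyclic} we prove Theorem~\ref{thm:noncyclic}.
\item In Section~\ref{sec:cusp} we prove Theorem~\ref{thm:cusp}.
\end{itemize}

\section{Notation and setup}\label{sec:notation}
We fix $N$, $s$ and an admissible $a$. We drop the index $t$ when it plays no role.

\subsubsection*{The cyclic covers}
Modulo $N$ the exponents in~\eqref{eq:curve} satisfy
\begin{equation}\label{eq:exponents}
(a,\ a+k,\ b,\ b+k)\equiv(a,\ sa,\ -sa,\ -a).
\end{equation}
They are prime to $N$, and their sum is $2N$. Hence the smooth projective curve $C$ is connected, and $x:C\to\PP^1$ is totally ramified over $1,-1,t,-t$ and unramified elsewhere. The genus of $C$ is $N-1\ge2$. We denote the ramification points by $P_1,P_{-1},P_t,P_{-t}$.

In a local coordinate $w$ at $P_1$, the function $y$ is a unit times $w^a$, and $dx/(x-1)$ is a unit times $dw/w$. The other three points are similar. Over $x=\infty$ the function $y/x^2$ is a unit. Therefore
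\begin{equation}\label{eq:diveta}
\operatorname{div}(\eta)=(a-1)P_1+(a+k-1)P_{-1}+(b-1)P_t+(b+k-1)P_{-t}.
\end{equation}

\subsubsection*{Eigenspaces}
Let $\tau(x,y):=(x,\zeta y)$, so that $\tau^*\eta=\zeta\eta$. For a cohomology group $H$ of $C$ with complex coefficients, $H_j$ denotes the $\zeta^j$-eigenspace of $\tau^*$.

\begin{lm}\label{lm:eigen}
Let $j\not\equiv0\pmod N$. Then $\dim H^1(C)_j=2$. For any partition $Z\sqcup P$ of the four ramification points, the natural maps
\[
H^1(C)_j\longleftarrow H^1(C,Z)_j\longrightarrow H^1(C\setminus P,Z)_j\longrightarrow H^1(C\setminus P)_j
\]
are isomorphisms.
\end{lm}
\begin{proof}
Each non-trivial power of $\tau$ has four fixed points. By the Lefschetz formula its trace on $H^1(C)$ is $-2$. Since $\dim H^1(C)=2N-2$, every non-trivial character occurs exactly twice. The kernels and cokernels of the maps between the full cohomology groups are subquotients of $\CC^Z$ and $\CC^P$, on which $\tau$ acts trivially.
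\end{proof}

We use these isomorphisms to regard $[\eta_t]$ as an element of $H^1(C_t)_1$, also when $\eta_t$ has poles.

\begin{lm}\label{lm:moves}
There is no non-empty open subset of $B$ on which $[\eta_t]$ lies in a flat line.
\end{lm}
\begin{proof}
Suppose there is one. On a smaller open set we can rescale $\eta_t$ so that its class is flat. By Lemma~\ref{lm:eigen}, all period coordinates of $(C_t,\eta_t)$ in the stratum~\eqref{eq:diveta} are then constant. Hence the four-pointed curves $C_t$ are all isomorphic. A curve of genus at least two has finitely many automorphisms, so the quotients $(\PP^1;1,-1,t,-t)$ fall into finitely many isomorphism classes. But their cross-ratio $\bigl(\frac{1-t}{1+t}\bigr)^2$ is not constant.
\end{proof}

\section{The involution and the quotient differential}\label{sec:involution}
By~\eqref{eq:exponents} and $s^2\equiv1$, there are integers $e_1,\dots,e_4$ such that
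\[
s\cdot(a,\ a+k,\ b,\ b+k)=(a+k,\ a,\ b+k,\ b)+N\cdot(e_1,e_2,e_3,e_4).
\]
We define two functions on $C$,
\[
f:=\frac{y^{s-1}}{(x-1)^{e_1}(x+1)^{e_2}(x-t)^{e_3}(x+t)^{e_4}},
\qquad
R:=\frac{(x-1)(x-t)}{(x+1)(x+t)}.
\]

\begin{lm}\label{lm:f}
We have $f^m=R$ and $\tau^*f=\zeta^{s-1}f$, and
\[
\operatorname{div}(f)=k(P_1+P_t-P_{-1}-P_{-t}).
\]
The function $1-f$ has exactly $2k$ zeroes, all simple. Of these, $k$ lie over $x=0$ and $k$ lie over $x=\infty$.
\end{lm}
\begin{proof}
The choice of the $e_i$ gives $f^N=R^k$. As $(s-1)m$ is divisible by $N$, the function $f^m$ is a product of integer powers of $x\pm1$ and $x\pm t$. Its $k$-th power is $R^k$, so comparing exponents gives $f^m=R$. The formula for the divisor follows, and the formula for $\tau^*f$ is clear.

Every zero of $1-f$ lies over a zero of
\[
R-1=\frac{-2(1+t)\,x}{(x+1)(x+t)}.
\]
This function has simple zeroes at $0$ and $\infty$, and no others. The cover is unramified there, so the zeroes of $1-f$ are simple. Each of the two fibers is a free orbit of $\tau$, and $\zeta^{s-1}$ is a primitive $m$-th root of unity. Hence on each of them $f$ takes every $m$-th root of unity exactly $k$ times.
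\end{proof}

\begin{lm}\label{lm:iota}
The formula $\iota(x,y):=(-x,fy)$ defines an involution of $C$ whose fixed points are the zeroes of $1-f$. It satisfies
\[
\iota\tau=\tau^s\iota,\qquad \iota^*\eta=-f\eta.
\]
\end{lm}
\begin{proof}
Write the equation of $C$ as $y^N=F(x)$. Since the exponents in $F$ have even sum, $F(-x)=R^kF(x)=(fy)^N$. So $\iota$ is an automorphism of $C$ covering $x\mapsto-x$, and its fixed points lie over $0$ and $\infty$. The points over $0$ are distinguished by the non-zero value of $y$, and those over $\infty$ by the non-zero value of $y/x^2$. In both cases $\iota$ multiplies this value by $f$. So the fixed points are exactly the zeroes of $1-f$.

The deck transformation $\iota^2$ fixes an unramified point, and hence is the identity. The two identities follow from $\tau^*(fy)=\zeta^sfy$ and from the definition of $\eta$.
\end{proof}

Let $\pi:C\to X:=C/\iota$ be the quotient map, and define $\omega$ by
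\begin{equation}\label{eq:omega}
\pi^*\omega=\eta+\iota^*\eta=(1-f)\,\eta.
\end{equation}

\begin{prop}\label{prop:stratum}
The curve $X$ has genus $(N-k)/2$, and
\[
\operatorname{div}(\omega)=(a-1)\,\pi(P_1)+(b-1)\,\pi(P_t).
\]
\end{prop}
\begin{proof}
The function $1-f$ equals $1$ at $P_1$ and $P_t$. It has poles of order $k$ at $P_{-1}$ and $P_{-t}$, and simple zeroes at the $2k$ fixed points of $\iota$. By~\eqref{eq:diveta},
\[
\operatorname{div}(\pi^*\omega)=(a-1)(P_1+P_{-1})+(b-1)(P_t+P_{-t})+\operatorname{Fix}(\iota).
\]
The last term is the ramification divisor of $\pi$, which gives the divisor of $\omega$. Its degree is $a+b-2=N-k-2$, which gives the genus.
\end{proof}

\section{The linear equations and their field of definition}\label{sec:linear}
We mark the points $\pi(P_1)$ and $\pi(P_t)$ on $X$. Let $Z:=\pi^{-1}(\zeroes)$ and $P:=\pi^{-1}(\poles)$. By Proposition~\ref{prop:stratum} these sets partition the four ramification points, so Lemma~\ref{lm:eigen} applies to $H:=H^1(C\setminus P,Z;\CC)$. Pullback identifies the space of period coordinates $H^1(X\setminus\poles,\zeroes;\CC)$ with the invariants $H^\iota$, compatibly with the rational structures.

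By Lemma~\ref{lm:iota} we have $\iota^*H_j=H_{js}$. For $j\in(\ZZ/N)^*$ we have $js\ne j$, so
\[
T_j:=(H_j\oplus H_{js})^\iota=\{v+\iota^*v: v\in H_j\}
\]
is a plane, isomorphic to $H_j$. We have $T_j=T_{js}$, and the planes belonging to the different cosets of $\{1,s\}$ are linearly independent. By Lemma~\ref{lm:eigen} their sum injects into $H^1(X\setminus\poles;\CC)$, with image in $H^1(X;\CC)$. As $\tau$ and $\iota$ vary continuously with $t$, each $T_j$ is flat over $B$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:stratum}, $(c,t)\mapsto(X_t,c\,\omega_t)$ is an algebraic map from $\CC^*\times B$ to the stated stratum. By~\eqref{eq:omega}, in period coordinates it takes values in $T_1$. Under the isomorphism $T_1\cong H_1$ it is given by $c\,[\eta_t]$, so by Lemma~\ref{lm:moves} it has rank two at a general point. Therefore the closure $M$ of its image is an irreducible algebraic surface. On a Zariski dense open subset $M^\circ$ of its smooth locus, $M$ locally coincides with a plane $T_1$.

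Now take any point of $M$, and a local irreducible component $W$ of $M$ in a period chart around it. Then $W$ has dimension two and meets $M^\circ$. So a non-empty open subset of $W$ lies in a linear plane. By the identity theorem all of $W$ lies in this plane, and so $W$ locally coincides with it. Thus $M$ is a linear subvariety.

The operators $\tau^*$ and $\iota^*$ are defined over $\QQ$. Hence $T_1$ is defined over $\QQ(\zeta)$, and the Galois automorphism $\zeta\mapsto\zeta^j$ takes it to $T_j$. Its stabilizer in the Galois group is $\{1,s\}$, and so $\mathbf k(M)=K_{N,s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
Every such field is of the form $K_{N,s}$ with $N\not\equiv2\pmod4$. We have to find an admissible $a$ with $a<N-k$.

The integer $(s-1)/k$ is a unit modulo $m$, and admissibility says that $a$ is a unit modulo $N$ that reduces to its inverse. So the set $A$ of admissible $a<N$ has $\varphi(N)/\varphi(m)$ elements. It does not contain $N-k$, because $a+k\equiv sa$ is a unit. Suppose for contradiction that $A\subset(N-k,N)$. In particular $k\ge2$.

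If $m=2$, then $1\in A$, which is a contradiction. So let $m\ge3$. The sum $S:=\sum_{a\in A}\zeta^a$ is the trace of a primitive $N$-th root of unity from $\QQ(\zeta)$ to the $m$-th cyclotomic field. It is a product of traces of the same kind, one for each prime dividing $N$, and each factor is $0$, $-1$ or a root of unity. So $|S|\le1$.

On the other hand, the terms of $S$ lie in an open arc of the unit circle of length $2\pi/m\le2\pi/3$, and so $|S|>\#A/2$. Thus $\#A=1$, that is, $\varphi(km)=\varphi(m)$. This forces $k=2$ and $m$ odd, which we have excluded.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mero}]
Take $N=2g+1$ and $s=-1$, so that $k=1$. The integer $a=g+jN$ is admissible, and $b=g-jN$. Theorem~\ref{thm:main} gives a Teichm\"uller curve in the stated stratum with the stated field. This field is not $\QQ$, since $g\ge2$.

Our differentials have a single pole. Any differential that they cover also has a single pole, whose residue vanishes, so no condition on residues can be imposed. A Hurwitz space of covers of a whole stratum is defined over $\QQ$. Hence the curve is not obvious.
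\end{proof}

\section{Absence of rotations and of covering maps}\label{sec:noncyclic}
Let $M$ be a two-dimensional irreducible linear subvariety of a holomorphic stratum whose tangent space $T$ injects into $H^1(X;\CC)$. We call a smooth point $(X,\omega)\in M$ \emph{generic} if every subspace of $H^1(X;\CC)$ that is defined over $\overline\QQ$ and contains $[\omega]$ contains all of $T$. There are countably many subspaces defined over $\overline\QQ$, so a very general point is generic.

\begin{lm}\label{lm:rotation}
Let $(X,\omega)\in M$ be generic. Suppose that $q:Y\to X$ is a finite cover, and that an automorphism $\psi$ of $Y$ multiplies $q^*\omega$ by a root of unity $\xi$. Then $\xi\in\mathbf k(M)$.
\end{lm}
\begin{proof}
The endomorphism $\Phi:=(\deg q)^{-1}q_*\psi^*q^*$ of $H^1(X;\CC)$ is defined over $\QQ$, and $\Phi[\omega]=\xi[\omega]$. By genericity $T\subset\ker(\Phi-\xi)$. Choose a non-zero $v\in T$ with coordinates in $\mathbf k(M)$. Then $\xi v=\Phi v$ also has coordinates in $\mathbf k(M)$.
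\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noncyclic}]
For $N=8n$ and $s=4n-1$ we have $s^2\equiv1\pmod N$ and $k=2$. The integer $a=2n-1$ is prime to $N$, and $(s-1)a=8n^2-8n+2\equiv2$. So $a$ is admissible, and $b=6n-1$.

The field $K_{N,s}$ contains $\theta:=\zeta+\zeta^s=\zeta-\zeta^{-1}=2i\sin\frac\pi{4n}$. Since $\zeta^2-\theta\zeta-1=0$, it equals $\QQ(\theta)$. The roots of unity in $\QQ(\zeta)$ are the powers of $\zeta$. Those fixed by $\zeta\mapsto\zeta^s$ have order dividing $k=2$. By Lemma~\ref{lm:rotation}, a generic surface in $M_n$ has no hidden rotation.

Suppose that a generic $(X,\omega)\in M_n$ is a translation cover of degree $d\ge2$ of $(X',\omega')$. The rational subspace $H^1(X';\CC)\subset H^1(X;\CC)$ contains $[\omega]$. So it contains $T_1$, and hence all the $T_j$. Its dimension is therefore at least $\varphi(8n)\ge4$, and $\omega'$ has a zero.

Let $2\pi\kappa$, with $\kappa\ge2$, be the cone angle at a zero of $\omega'$. Each preimage of this zero has cone angle divisible by $2\pi\kappa$. The marked points of $X$ have cone angles $2\pi a$ and $2\pi b$, and all other points are regular. As $\gcd(a,b)=1$, the zero has exactly one preimage, so $d\kappa\in\{a,b\}$. Again by coprimality, $\omega'$ has no second zero. In particular $\kappa$ is odd.

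The remaining marked point of $X$ lies over a regular point, so its cone angle is at most $2\pi d$. As $a<b$, it follows that
\[
d\kappa=6n-1,\qquad d\ge\max(2,\,2n-1).
\]
Since $3\nmid 6n-1$, we get $\kappa\ge5$, and so $6n-1\ge5\max(2,2n-1)$. This is false for every $n\ge1$.
\end{proof}

\begin{rem}
Up to scalars, the local system $T_1\cong H^1(C_t)_1$ is pulled back from a hypergeometric one by the double cover $t\mapsto\bigl(\frac{1-t}{1+t}\bigr)^2$. The corresponding Schwarz triangle has angles $0$, $\pi/m$ and $\pi|a-b|/N$ when $b>0$, see~\cite{DM}. For $M_n$ these are $0$, $\pi/4n$ and $\pi/2$. So the projective monodromy group of $M_n$ is a lattice, commensurable with a Hecke triangle group.
\end{rem}

\section{Equations near the boundary}\label{sec:cusp}
\begin{proof}[Proof of Theorem~\ref{thm:cusp}]
Put $w:=(x-1)/(x+t)$, so that
\[
x+t=\frac{1+t}{1-w},\qquad \frac{dx}{(x-1)(x+t)}=\frac1{1+t}\,\frac{dw}{w}.
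\]
Fix a small $\delta>0$, and let $D_t:=\{|w-1|>\delta\}\subset\PP^1$. This disk contains the branch points $1$ and $-t$, and shrinks to the point $x=1$ as $t\to-1$. For $t$ near $-1$ it is disjoint from $-D_t$, so its preimage $\widetilde D_t\subset C_t$ embeds in $X_t$.

Over $D_t$ the equation of $C_t$ reads $y^N=w^a(x+t)^Nh_t^N$, where $h_t$ is an $N$-th root of $(x+1)^{a+k}(x-t)^b$. We choose it so that it converges uniformly to $2$. Thus
\[
\widetilde D_t=\{z\in\PP^1:|z^N-1|>\delta\},\qquad w=z^N,\qquad y=z^a(x+t)h_t,
\]
and on this surface
\[
\eta_t=\frac{Nh_t}{(x+1)(x-t)}\cdot\frac{z^a}{1-z^N}\frac{dz}z\ \longrightarrow\ \frac N2\cdot\frac{z^a}{1-z^N}\frac{dz}z.
\]
Moreover $f^m=z^N(x-t)/(x+1)$, so $f$ converges to $z^k$ times an $m$-th root of unity. We remove this root of unity by multiplying $z$ by an $N$-th root of unity, which only changes the formula for $\eta_t$ by a constant. By~\eqref{eq:omega}, $\omega_t$ converges on $\widetilde D_t$ to a multiple of the stated differential.

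The complement of $D_t\cup-D_t$ is an annulus containing $0$ and $\infty$, and its modulus tends to infinity. The cover is trivial over it, because $a+(b+k)=N$. So its preimage consists of $N$ annuli $A_\xi$, indexed by the roots of unity $z=\xi$ near which they meet $\widetilde D_t$. They are permuted by $\tau$ simply transitively.

On the boundary of the annulus $R$ is close to $1$, as $R(-x)=1/R(x)$. By the maximum principle $R$ is close to $1$ on the whole annulus, so $f$ is close to $\xi^k$ on $A_\xi$. In particular $f=1$ at the point of $A_1$ over $x=0$, and thus $\iota(A_1)=A_1$. From $\iota\tau=\tau^s\iota$ we get $\iota(A_\xi)=A_{\xi^s}$.

If $\xi^k=1$, then $\iota$ preserves $A_\xi$ and exchanges its two ends, so the quotient is a disk. The other $N-k$ annuli are exchanged in pairs. Each pair gives an annulus in $X_t$ joining the boundary circles of $\widetilde D_t$ near $\xi$ and $\xi^s$. Since $\delta$ is arbitrary, this identifies the limit curve.

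Finally, let $\lambda_\xi$ be the boundary circle of $\widetilde D_t$ near $\xi$. The forms $\eta$ and $\iota^*\eta$ transform under $\tau$ like $z^a$ and $z^{as}$. Hence the period of $\eta+\iota^*\eta$ over $\lambda_\xi$ is $c(t)\xi^a+c'(t)\xi^{as}$, for some $c(t)$ and $c'(t)$. The image of $\lambda_1$ bounds a disk in $X_t$, so $c'(t)=-c(t)$. The limit of $\eta_t$ has non-zero residue at $z=1$, so $c(t)\neq0$ for $t$ near $-1$.
\end{proof}

\end{document}
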